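\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\df}[1]{\emph{#1}}
\newcommand{\qn}{\operatorname{qn}}
\newcommand{\val}{\operatorname{val}}

\title{Posets of Width $w$ May Need $(3/4-o(1))\,w^2$ Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
How many queues can a poset of width $w$ require? Alam, Bekos, Gronemann,
Kaufmann, and Pupyrev proved that $(w-1)^2+1$ queues always suffice and that
$w+1$ may be needed. The best lower bound so far, $w^2/8$, is due to Felsner,
Ueckerdt, and Wille. We construct posets of width $w$ whose queue number is at
least $(3/4-o(1))w^2$. Hence the upper bound is optimal up to a factor of
$4/3+o(1)$, and the bound $w(w+1)/2$ known for two-dimensional posets fails for
posets in general.
\end{abstract}

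% ============================================================
\section{Introduction}
% ============================================================

Given a total order of the vertices of a graph, a \df{queue} is a set of edges
none of which lies strictly inside another. The \df{queue number} of the graph
is the least number of queues that cover its edges, where the order may be
chosen freely~\cite{HLR92,HR92}. This parameter is bounded for graphs of bounded
treewidth~\cite{Wie17} and for planar graphs~\cite{DJMMUW20}; see~\cite{Pup26}
for a recent bound in the planar case and~\cite{DW04} for background.

For a poset, one lays out the cover graph and admits only linear extensions as
vertex orders. Let $q(w)$ be the largest queue number of a poset whose
\df{width}, the size of a largest antichain, is at most $w$. Heath and
Pemmaraju~\cite{HP97} partitioned the poset into $w$ chains and used one queue
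for each ordered pair of chains, which gives $q(w)\le w^2$. They conjectured
that $q(w)\le w$. Knauer, Micek, and Ueckerdt~\cite{KMU18} verified this for
$w=2$. Alam, Bekos, Gronemann, Kaufmann, and Pupyrev~\cite{ABGKP20} refuted it
for every $w\ge3$ by proving
\[
w+1\;\le\;q(w)\;\le\;(w-1)^2+1 .
\]
Felsner, Ueckerdt, and Wille~\cite{FUW21} then showed that $q(w)\ge w^2/8$, and
raised the following problem.

\begin{question}[Felsner, Ueckerdt, and Wille~\cite{FUW21}]\label{q:fuw}
What is the leading constant of $q(w)$, which lies between $1/8$ and $1$?
\end{question}

For two-dimensional posets, Pupyrev~\cite{Pup22} obtained the upper bound
$w(w+1)/2$ and the lower bound $2(w-1)$. For general posets, we are not aware of
any improvement of the constants $1/8$ and $1$.

\medskip\noindent\textbf{Our Contribution.}
We narrow the range in Question~\ref{q:fuw} from $[1/8,1]$ to $[3/4,1]$. Our
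main result (Theorem~\ref{thm:main} in Section~\ref{sec:skeleton}) is
\[
q(w)\;\ge\;\bigl(\tfrac34-o(1)\bigr)\,w^2 .
\]
To get past the constant $1/2$, a construction must force, for a positive
fraction of all pairs of chains, two nested edges that join these chains in
opposite directions. We achieve this in three steps.

\medskip\noindent$(i)$~We show that the edges from one group of chains to
another can be made to need almost one queue for every pair of chains, in every
linear extension (Theorem~\ref{thm:link} in Section~\ref{sec:links}). The
construction develops the reinforcement posets of~\cite{FUW21}, which yield this
up to a factor of about $4$ when the second group consists of two chains.

\medskip\noindent$(ii)$~We show that chains that only receive edges cannot share
queues with the rest of the poset, in the following asymptotic sense. Attaching
$xw$ such chains to $uw$ others can be made to cost about $uxw^2$ queues on top
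of the number that the $uw$ chains can force by themselves
(Theorem~\ref{thm:star} in Section~\ref{sec:stars}). As
in~\cite{KMU18,ABGKP20,FUW21,Pup22}, we recursively place long edges over a
smaller instance. The new ingredient is a system of tests which exhibits many
nested edges whenever the long edges fail to pass over that instance.

\medskip\noindent$(iii)$~We describe a poset with $34$ elements on three chains
$Z$, $A$, and $B$ that always forces three of the four edge types $Z\to A$,
$Z\to B$, $A\to Z$, $B\to Z$ (Lemma~\ref{lem:skeleton} in
Section~\ref{sec:skeleton}). Its analysis ends with the symmetry trick
of~\cite{FUW21}. Replacing its edges by the posets from $(i)$ and $(ii)$ gives
the constant $3/4$.

% ============================================================
\section{Preliminaries}
\label{sec:prelim}
% ============================================================

All posets are finite. An \df{edge} of a poset $P$ is a pair $(x,y)$ with $x<y$
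and no element strictly between them; $x$ is its \df{tail} and $y$ its
\df{head}. When a linear extension $L$ is fixed, $x\prec y$ means that $x$ comes
before $y$ in $L$. For sets, $S<T$ and $S\prec T$ mean that the relation holds
for all pairs of their elements. Sets $S_1,S_2,\dots$ are \df{in series} if
$S_i<S_j$ for all $i<j$. The width of their union is then the largest of their
widths.

An edge $(x,y)$ \df{nests} an edge $(x',y')$ if $x\prec x'$ and $y'\prec y$. A
\df{rainbow} is a set of pairwise nested edges. For a fixed $L$, a set of edges
can be partitioned into $k$ queues if and only if it contains no rainbow of size
$k+1$~\cite{HR92}. So the queue number $\qn(P)$ is the minimum, over all $L$, of
the size of a largest rainbow. A set $E$ of edges \df{encloses} a set $F$ if
every edge of $E$ nests every edge of $F$. In that case no queue meets both
sets, and a rainbow in $E$ together with a rainbow in $F$ is again a rainbow.

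A subposet $Q$ of $P$ is \df{convex} if $x<y<z$ with $x,z\in Q$ implies
$y\in Q$. The edges of a convex subposet are edges of $P$. The \df{dual} of a
poset is obtained by reversing its order. Reversing the linear extensions as
well preserves all rainbows. Throughout the paper,
\[
\gamma=\liminf_{w\to\infty}\frac{q(w)}{w^2}\;\le\;1 .
\]

We use weighted digraphs to record which parts of a poset may be related. A
\df{scheme} is a finite digraph $\Gamma$ in which every vertex $A$, called a
\df{lane}, has a real weight $\omega(A)>0$. The weight $\omega(S)$ of a set of
lanes is the sum of their weights. A lane $A$ \df{reaches} a lane $B$ if there
is a directed path, possibly of length zero, from $A$ to $B$. A
\df{$\Gamma$-poset} is a poset partitioned into possibly empty \df{blocks}, one
on each lane, such that an element on $A$ is below an element on $B$ only if $A$
reaches $B$. It has \df{scale} $w$ if the block on each lane $A$ has width at
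most $\omega(A)\,w$. The \df{value} of $\Gamma$ is
\[
\val(\Gamma)=\liminf_{w\to\infty}\frac1{w^2}
\max\{\qn(P): P \text{ is a $\Gamma$-poset of scale } w\}.
\]
To \df{merge} some lanes means to identify them and add up their weights. The
following facts are obtained by using only one block, by uniting blocks, and by
passing to duals, respectively.

\begin{proposition}\label{prp:basic}
Let $\Gamma$ be a scheme.
\begin{itemize}
\item[(a)] $\val(\Gamma)\ge\gamma\,\omega(A)^2$ for every lane $A$.
\item[(b)] Merging lanes does not decrease the value.
\item[(c)] Reversing all arcs does not change the value.
\end{itemize}
\end{proposition}

The \df{$\Gamma$-sum} of a sequence of $\Gamma$-posets is their disjoint union
with the following additional relations: an element on lane $A$ is below an
element on lane $B$ of any later summand whenever $A$ reaches $B$. Since
reachability is transitive, this is a $\Gamma$-poset, and each summand is convex
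in it. On every lane the blocks of the summands are in series, so a $\Gamma$-sum
of posets of scale $w$ has scale $w$.

% ============================================================
\section{Links}
\label{sec:links}
% ============================================================

A \df{link} is a poset $K$ partitioned into a nonempty \df{source} $K^-$ and
nonempty \df{targets} $K^1,\dots,K^k$, such that every relation between
different parts has its smaller element in the source. We write $K^+$ for the
union of the targets, and call the edges from $K^-$ to $K^+$ \df{cross edges}.
The \df{strength} of $K$ is the largest $v$ such that every linear extension
contains a rainbow of $v$ cross edges. The link has \df{type} $(a,b)$ if the
source has width at most $a$ and each target has width at most $b$.

\begin{lemma}\label{lem:amplify}
Suppose that there is a link $K$ with one target, of type $(a,b)$ and of
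strength $v\ge1$. Then for all $k\ge3$ and $\ell\ge1$ there is a link with $k$
targets, of type $(\ell a,b)$ and of strength at least $(\ell-k)(k-2)v$.
\end{lemma}

\begin{proof}
Consider a link $F$ with $k$ targets, a linear extension of it, and a partition
of its cross edges into queues. Join two indices $i,j\in\{1,\dots,k\}$ if some
queue contains a cross edge ending in $F^i$ and one ending in $F^j$. We call the
components of the resulting graph the \df{classes} of $F$. We construct links
$F_\ell$ with $k$ targets and of type $(\ell a,b)$ such that, for every linear
extension, every partition with $\kappa$ classes uses at least
\begin{equation}\label{eq:classes}
(\ell-k-1+\kappa)(k-2)v
\end{equation}
queues. As $\kappa\ge1$, this proves the lemma. For $\ell=1$ the
bound~\eqref{eq:classes} is at most $0$, and we let $F_1$ be an antichain with
one element in each part.

\medskip\noindent\emph{Construction of $F_{\ell+1}$.}
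Put $h=\ell kv$ and $M=k(h+2)$. Take a sequence of copies of $F_\ell$, divided
into $2k+1$ consecutive \df{windows} of $2M+k+1$ copies each. In the sequel,
``copy'' refers to these. Also take an instance $K_{s,j}$ of $K$ for all
$1\le s\le k+1$ and $1\le j\le k$. The order of $F_{\ell+1}$ is generated by the
orders of these pieces and by putting each of the following sequences in series:
\begin{itemize}
\item the sources of the copies;
\item the sources $K_{s,j}^-$, by increasing $s$ and, for equal $s$, by
decreasing $j$;
\item for each $j$, the $j$-th targets of the copies, with $K_{s,j}^+$ inserted
immediately before window $s+j$ for every $s$.
\end{itemize}
The first two series form the source of $F_{\ell+1}$, and the other $k$ series
are its targets. The type is $((\ell+1)a,b)$. An increasing path can cross from
the source to the $j$-th target only once, and only inside a copy or inside some
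$K_{s,j}$. The copies appear in the same order on both sides, and so do
$K_{1,j},\dots,K_{k+1,j}$. Hence a path that leaves a piece never returns to it,
and all pieces are convex.

Fix a linear extension $L$ of $F_{\ell+1}$ and a partition of the cross edges
into queues, with $\kappa$ classes. We have to find $(\ell-k+\kappa)(k-2)v$
queues. This number is at most $h$, so we may assume that at most $h$ queues are
used. Every class of a copy is contained in a class of $F_{\ell+1}$. If some
copy has more than $\kappa$ classes, we are done by applying~\eqref{eq:classes}
to it. So we may also assume that all copies have the same classes as
$F_{\ell+1}$.

\medskip\noindent\emph{Targets in one class advance together.}
Let $i$ and $j$ lie in the same class, and let a copy $Q'$ come at least $M$
places after a copy $Q$. We claim that
\begin{equation}\label{eq:sync}
Q^i\prec (Q')^j .
\end{equation}
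Otherwise, cut $L$ immediately after an element of $(Q')^j$ that precedes some
element of $Q^i$. For each index $g$ in the class, count the copies whose $g$-th
target lies entirely before the cut. The count of $j$ exceeds that of $i$ by at
least $M$. Hence the class splits into two nonempty sets $U$ and $V$ such that
every count in $U$ exceeds every count in $V$ by at least $h+2$. So there are
$h+1$ copies whose targets with index in $U$ lie before the cut, and whose
targets with index in $V$ lie after it. Since $U\cup V$ is a class of each of
these copies, each has a cross edge into $U$ and a cross edge into $V$ that
share a queue. For any two of these copies, the edge into $V$ of the earlier one
nests the edge into $U$ of the later one. Thus the $h+1$ queues are distinct, a
contradiction.

\medskip\noindent\emph{Finding new queues.}
Let $Y_s$ be the union of $K^-_{s,1},\dots,K^-_{s,k}$, and let $y_s$ be its last
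element in $L$. The sources of the copies span disjoint intervals of $L$. So
among the $k+1$ middle copies of window $k+1$ there is a copy $Q$ such that the
interval spanned by $Q^-$ contains none of $y_1,\dots,y_k$. Suppose that exactly
$s-1$ of these $k$ elements precede $Q^-$. Then $Y_{s-1}\prec Q^-$ if $s\ge2$,
and $Q^-\prec Y_{s+1}$ if $s\le k$. Consider the list
\[
K_{s-1,k},\ K_{s-1,k-1},\ \dots,\ K_{s-1,k+3-s},\quad Q,\quad
K_{s+1,k-s},\ K_{s+1,k-s-1},\ \dots,\ K_{s+1,1},
\]
whose first part is empty if $s\le2$ and whose last part is empty if $s\ge k$.
It contains at least $k-2$ instances of $K$, and the sources of its members
appear in $L$ in the listed order.

The targets of the first part were inserted before windows
$k+s-1,\dots,k+2$, and those of the last part before windows $k+1,\dots,s+2$.
Any two of these positions are separated by a full window, and $Q$ has at least
$M$ copies on either side within its own window. By~\eqref{eq:sync}, within each
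class the targets of the listed members therefore appear in $L$ in the reverse
of the listed order. It follows that two cross edges of different members are
nested if they end in the same class. If they end in different classes, they lie
in different queues by the definition of classes. So different members use
disjoint sets of queues. Each instance of $K$ uses at least $v$ queues, and $Q$
uses at least the number in~\eqref{eq:classes}. The total is at least
$(\ell-k+\kappa)(k-2)v$.
\qed\end{proof}

The lemma loses little only if $k$ is large but much smaller than $\ell$. We
remove the resulting imbalance between the two sides by applying it twice.

\begin{theorem}\label{thm:link}
Fix positive reals $u,x_1,\dots,x_k$, and let $x=x_1+\dots+x_k$. For all large
$w$ there is a link with $k$ targets whose source has width at most $uw$, whose
$j$-th target has width at most $x_jw$, and whose strength is at least
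$(ux-o(1))w^2$.
\end{theorem}

\begin{proof}
Let $r=\lfloor w^{1/3}\rfloor$. Apply Lemma~\ref{lem:amplify} to a single edge,
with $r$ targets and $\ell=r^2$. Unite the targets and take the dual. The result
is a link with one target, of type $(r,r^2)$ and of strength
$v\ge(r^2-r)(r-2)=(1-o(1))r^3$.

Apply Lemma~\ref{lem:amplify} to this link, with $\ell=\lfloor uw/r\rfloor$ and
with $k'=\sum_j\lfloor x_jw/r^2\rfloor$ targets. Unite the targets in groups of
sizes $\lfloor x_jw/r^2\rfloor$. The widths are as required. Since
$\ell\sim ur^2$ and $k'\sim xr$, the strength is at least
$(\ell-k')(k'-2)v\ge(ux-o(1))r^6=(ux-o(1))w^2$.
\qed\end{proof}

% ============================================================
\section{Stars}
\label{sec:stars}
% ============================================================

A \df{star} is a scheme with one lane called the \df{core}, an arc from the core
to each of the other lanes, called \df{ports}, and no further arcs. In this
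section we show that the edges into the ports can be made to need their own
queues. The argument adds the arcs of a larger scheme one at a time. Either a
link along the new arc encloses the previous construction, or some lanes fall
behind in the linear extension and a link into those lanes becomes long.

\begin{lemma}\label{lem:step}
Let $\Gamma$ be a scheme with a lane $Z$ that reaches all lanes. Call a set of
lanes \df{closed} if it is nonempty, does not contain $Z$, and no arc leaves it.
If a lane $A$ does not reach a lane $B$, then adding the arc $AB$ gives
\[
\val(\Gamma+AB)\ge\min\Bigl\{\val(\Gamma)+\omega(A)\omega(B),\
\min_{S\text{ closed}}\bigl(\val(\Gamma-S)+\omega(Z)\omega(S)\bigr)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $w$ be large. All posets in this proof have scale $w$. Let $P_0$ be a
$\Gamma$-poset of largest queue number, and for each closed $S$ let $P_S$ be a
$(\Gamma-S)$-poset of largest queue number. By Theorem~\ref{thm:link}, there is
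a link $K$ with its source on $A$ and its target on $B$, of strength at least
$(\omega(A)\omega(B)-o(1))w^2$. Likewise, there is a link $K_S$ with its source
on $Z$ and one target on each lane of $S$, of strength at least
$(\omega(Z)\omega(S)-o(1))w^2$.

The \df{test} for $S$ is the disjoint union of $K_S$ and $P_S$ with the
additional relations $K_S^-<P_S$. It is a $\Gamma$-poset because $Z$ reaches all
lanes, and both $K_S$ and $P_S$ are convex in it. A \df{round} is the
$\Gamma$-sum of an antichain with one element on each lane, the tests for all
closed sets, and a second such antichain. Let $n$ exceed the number of lanes,
and let $P$ be the $\Gamma$-sum of $n$ rounds, $P_0$, and $n$ more rounds.

Add $K$ to $P$. Put $K^-$ below all elements of $P$ on lanes that $A$ reaches,
and put $K^+$ above all elements of $P$ on lanes that reach $B$. Since $A$ does
not reach $B$, no element of $P$ is both above $K^-$ and below $K^+$. Hence we
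obtain a $(\Gamma+AB)$-poset of scale $w$ in which $K$ and $P$ are convex.

Let $L$ be any linear extension of it. If $K^-\prec P_0\prec K^+$, then the
cross edges of $K$ enclose the edges of $P_0$, which gives a rainbow of size at
least $(\val(\Gamma)+\omega(A)\omega(B)-o(1))w^2$. Otherwise one of the
following occurs.
\begin{itemize}
\item Some $p\in P_0$ precedes an element of $K^-$. Cut $L$ immediately after
$p$. In the first $n$ rounds, all blocks on the lane of $p$ lie before the cut,
and all blocks on $A$ lie after it.
\item Some $p\in P_0$ follows an element of $K^+$. Cut $L$ immediately before
$p$. In the last $n$ rounds, all blocks on $B$ lie before the cut, and all
blocks on the lane of $p$ lie after it.
\end{itemize}
Consider the $n$ rounds in question. On each lane, at most one of their blocks
has elements on both sides of the cut. So there is a round none of whose blocks
is split by the cut. Let $S$ be the set of lanes whose block in this round lies
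after the cut. Then $S$ is neither empty nor the set of all lanes. If $D\in S$
reaches $D'$, then the first element of the round on $D$ is below its last
element on $D'$, so $D'\in S$. Thus no arc leaves $S$, and $Z\notin S$ because
$Z$ reaches all lanes. Hence $S$ is closed.

In the test for $S$ in this round, $P_S$ lies before the cut and $K_S^+$ lies
after it. Therefore $K_S^-<P_S\prec K_S^+$, and the cross edges of $K_S$ enclose
the edges of $P_S$. This gives a rainbow of size at least
$(\val(\Gamma-S)+\omega(Z)\omega(S)-o(1))w^2$.
\qed\end{proof}

An application of the lemma may lose the new arc, but only when a lane is
removed. In the next proof we arrange that the new arcs are many and light
compared with the lanes that can be removed cheaply.

\begin{theorem}\label{thm:star}
Let $\Sigma$ be a star whose core has weight $u$ and whose ports have total
weight $x$, where $u+x\le1$. Then $\val(\Sigma)\ge\gamma u^2+ux$.
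\end{theorem}

\begin{proof}
Fix $\mu>0$. We show by induction on $\ell\ge1$ that if, in addition,
$u=\ell\mu$ and every port has weight at most $\mu$, then
\begin{equation}\label{eq:star}
\val(\Sigma)\ge\gamma u^2+ux-\mu(2+4u+x).
\end{equation}
This suffices. Indeed, for an arbitrary star we may take $\mu=u/\ell$, split
every port into ports of weight at most $\mu$, apply~\eqref{eq:star} and
Proposition~\ref{prp:basic}(b), and let $\ell\to\infty$.

For $\ell=1$ the right-hand side of~\eqref{eq:star} is negative. Let $\ell\ge2$,
and let $X_1,\dots,X_N$ be the ports of $\Sigma$. Choose a positive integer
$n\ge N/\mu$, and put $\delta=\mu/n$ and $u'=u-\mu$. Note that
$N\delta\le\mu^2$. Let $\Gamma_0$ be the star with a core $Z$ of weight $u'$,
the ports $X_1,\dots,X_N$, and further ports $Y_1,\dots,Y_n$ of weight $\delta$
each. Let $e_1,\dots,e_{nN}$ be the arcs $Y_iX_j$ in any order, and let
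$e_{nN+1},\dots,e_T$ be the arcs $Y_iZ$, where $T=nN+n$. Put
$\Gamma_t=\Gamma_0+e_1+\dots+e_t$. In $\Gamma_{t-1}$, the tail of $e_t$ does not
reach the head of $e_t$. Merging $Z,Y_1,\dots,Y_n$ in $\Gamma_T$ and discarding
loops and repeated arcs gives $\Sigma$, so $\val(\Sigma)\ge\val(\Gamma_T)$.

We define sets of lanes $V_T\supseteq\dots\supseteq V_0$, all containing $Z$,
and write $\Gamma_t[V]$ for the subscheme induced by $V$. Let $V_T$ consist of
all lanes, and perform the steps $t=T,\dots,1$. If $e_t$ has an end outside
$V_t$, put $V_{t-1}=V_t$. Otherwise apply Lemma~\ref{lem:step} to
$\Gamma_{t-1}[V_t]$ and $e_t$, and choose a term that attains the minimum.
\begin{itemize}
\item If it is the first term, we \df{collect} $e_t$: we put $V_{t-1}=V_t$ and
gain the product of the weights of the ends of $e_t$.
\item If it is the term of a closed set $S$, we \df{remove} $S$: we put
$V_{t-1}=V_t\setminus S$ and gain $u'\omega(S)$.
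\end{itemize}
Chaining these inequalities shows that $\val(\Gamma_T)$ is at least the total
gain plus $\val(\Gamma_0[V_0])$.

\medskip\noindent\emph{Case 1: no $X_j$ belongs to $V_0$.}
The removals gain at least $u'x$. By Proposition~\ref{prp:basic}(a),
\[
\val(\Sigma)\ge\gamma u'^2+u'x\ge\gamma u^2+ux-2\mu ,
\]
which implies~\eqref{eq:star}.

\medskip\noindent\emph{Case 2: some $X_j$ belongs to $V_0$.}
We first observe that
\begin{equation}\label{eq:alive}
e_t=Y_iX_j\ \text{ and }\ X_j\in V_0\quad\Longrightarrow\quad Y_i\in V_t .
\end{equation}
For if $Y_i$ were removed in a step $s>t$, then the removed set would be closed
in $\Gamma_{s-1}[V_s]$. This scheme contains $e_t$, so $X_j$ would be removed as
well.

By~\eqref{eq:alive}, no $Y_i$ is removed in the $n$ steps with $t>nN$. Each of
these steps therefore collects its arc or removes one of $X_1,\dots,X_N$. So the
arcs into $Z$ gain at least $(n-N)\delta u'$.

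Let $x_0$ be the total weight of the $X_j$ in $V_0$. Collecting all arcs
$Y_iX_j$ with $X_j\in V_0$ would gain $\mu x_0$. By~\eqref{eq:alive}, such an
arc is collected unless a removal takes place in its own step. There are at most
$n+N$ removals, and each of these arcs is worth at most $\delta\mu$. Altogether,
the collected arcs gain at least
\[
(n-N)\delta u'+\mu x_0-(n+N)\delta\mu
=\mu u'+\mu x_0-\mu^2-N\delta u\ge\mu u'+\mu x_0-2\mu^2 .
\]

Let $y\le x_0+\mu$ be the total weight of all ports in $V_0$. The removals gain
$u'(x+\mu-y)$. The scheme $\Gamma_0[V_0]$ is a star with ports of weight at most
$\mu$ and with $u'+y\le1$. By induction, its value is at least
$\gamma u'^2+u'y-\mu(2+4u'+y)$. Adding the three contributions, we obtain
\[
\val(\Sigma)\ge\gamma u'^2+2\mu u'+u'x-3\mu^2-\mu(2+4u').
\]
Since $\gamma\le1$, we have $\gamma u'^2+2\mu u'\ge\gamma u^2-\mu^2$. Together
with $u'x=ux-\mu x$, this gives~\eqref{eq:star}.
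\qed\end{proof}

% ============================================================
\section{A Skeleton of Width Three}
\label{sec:skeleton}
% ============================================================

It remains to force edges in both directions between a core and some additional
chains. In a poset of width $2$ this is impossible, because a lazy linear
extension never nests two edges that join the two chains in opposite
directions~\cite{KMU18,ABGKP20}. We therefore use two additional chains.

The \df{skeleton} consists of three chains $Z$, $A$, and $B$. The chain $Z$ is
\[
z_2<z_5<z_1<z_3<z_6<z_{\bar4}<z_4<z_{\bar6}<z_{\bar3}<z_{\bar1}<z_{\bar5}<z_{\bar2}.
\]
The elements of $A\cup B$ form eight \df{layers}, which are in series from left
to right:
\[
\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{4pt}
\begin{array}{c||c|c|c|c|c|c|c|c}
 & \Lambda_1&\Lambda_2&\Lambda_3&\Lambda_4&\Lambda_5&\Lambda_6&\Lambda_7&\Lambda_8\\\hline
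A& a_1 & a_2<a_3 & a_5 & a_6 & a_{\bar6} & a_{\bar5} & a_{\bar3}<a_{\bar2} & a_{\bar1}\\
B& b_1 & b_3<b_4<b_2 & b_5 & b_6 & b_{\bar6} & b_{\bar5} & b_{\bar2}<b_{\bar4}<b_{\bar3} & b_{\bar1}
\end{array}
\]
The elements with index $t$ form \df{cell} $t$. The cells
$2,5,6,\bar4,\bar3,\bar1$ are \df{forward} and carry the relations $z_t<a_t$ and
$z_t<b_t$. The other six cells are \df{backward} and carry the relations
$a_t<z_t$ and $b_t<z_t$. There are no elements $a_4$ and $a_{\bar4}$, so cells
$4$ and $\bar4$ carry only one relation each. The order of the skeleton is
generated by all these relations. It has $34$ elements, and exchanging the
indices $t$ and $\bar t$ reverses all generating relations.

\begin{lemma}\label{lem:convex}
The skeleton is a poset, $a_t$ and $b_t$ are incomparable, and every cell is
convex. In particular, the relations carried by the cells are edges.
\end{lemma}

\begin{proof}
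All generating relations are respected by the sequence
\[
z_2,z_5,\ \Lambda_1,\Lambda_2,\Lambda_3,\ z_1,z_3,z_6,\ \Lambda_4,\
z_{\bar4},z_4,\ \Lambda_5,\ z_{\bar6},z_{\bar3},z_{\bar1},\
\Lambda_6,\Lambda_7,\Lambda_8,\ z_{\bar5},z_{\bar2},
\]
so the skeleton is a poset. Each layer is consecutive in this sequence, so no
increasing path between two elements of one layer passes through $Z$. Hence the
order on $A\cup B$ is exactly the one in the table, and $a_t$ and $b_t$ are
incomparable.

By symmetry, it suffices to prove convexity for a forward cell $t$. Suppose that
a path of at least two generating relations leads from $z_t$ to a head $h$ of
cell $t$. It leaves $Z$ for the last time through a relation $z_s<h'$ of a
forward cell $s$, where $z_t\le z_s$ and $h'\le h$. If $s=t$, then $h'<h$, which
is impossible for two heads of one cell. So $z_t<z_s$ and $h'<h$. However, the
forward cells appear along $Z$ in the order $2,5,6,\bar4,\bar3,\bar1$, and their
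heads lie in the layers $2,3,4,7,7,8$. Moreover, neither head of cell $\bar3$ is
below $b_{\bar4}$. This is a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:skeleton}
In every linear extension of the skeleton there are two different cells, and
nonempty sets $E$ and $F$ of edges of the first and the second cell,
respectively, such that $E$ encloses $F$ and $|E|+|F|\ge3$.
\end{lemma}

\begin{proof}
Suppose that a linear extension has no such sets. Then no edge of a cell nests,
or is nested by, two edges of another cell.

We first show that $b_2\prec z_3$. Assume that $z_3\prec b_2$. Since
$z_2<a_2<a_3$, the edge $(z_2,b_2)$ nests $(a_3,z_3)$. It cannot nest
$(b_3,z_3)$ as well, so $b_3\prec z_2$. Hence $a_1$ and $b_1$ precede $z_2$. The
edges $(a_1,z_1)$ and $(b_1,z_1)$ cannot both nest $(z_2,a_2)$, so
$z_1\prec a_2$. Now
\[
z_5<z_1\prec a_2<a_3\qquad\text{and}\qquad z_3\prec b_2<\{a_5,b_5\}.
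\]
Thus both edges of cell $5$ nest $(a_3,z_3)$, a contradiction.

It follows that $b_4<b_2\prec z_3<z_6$. The edge $(b_4,z_4)$ cannot nest both
edges of cell $6$, so $z_4\prec p$ for some $p\in\Lambda_4$. By the symmetry of
the skeleton, $p'\prec z_{\bar4}$ for some $p'\in\Lambda_5$. But then
$z_{\bar4}<z_4\prec p<p'\prec z_{\bar4}$, which is impossible.
\qed\end{proof}

\noindent We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large $w$, there is a poset of
width $w$ whose queue number is at least $(3/4-\varepsilon)w^2$.
\end{theorem}

\begin{proof}
Adding isolated elements raises the width without changing the queue number, so
it suffices to show that $\gamma\ge3/4$. Fix $0<u<1$, put $m=(1-u)/2$, and let
$w$ be large.

\medskip\noindent\emph{Construction.}
Regard a cell $C$ of the skeleton as a scheme $\Gamma_C$. Its lanes are the
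elements of $C$ and its arcs are the edges of $C$. The element in $Z$ has weight
$u$, and the others have weight $m$. Each nonempty set $F$ of edges of $C$ forms
a star or a reversed star. By Theorems~\ref{thm:link} and~\ref{thm:star} and by
duality, there are two $\Gamma_C$-posets of scale $w$ that use only the lanes
incident with $F$ and have the following properties.
\begin{itemize}
\item In every linear extension of the first, $K_F$, the edges that run from the
tail lanes of $F$ to the head lanes of $F$ contain a rainbow of size at least
$(|F|um-o(1))w^2$.
\item The second, $P_F$, has queue number at least
$(\gamma u^2+|F|um-o(1))w^2$.
\end{itemize}
A \df{unit} of $C$ is the $\Gamma_C$-sum of an antichain with one element on
each lane, all the posets $K_F$ and $P_F$, and finally an antichain with one
element on each head lane. Let $P_C$ be the $\Gamma_C$-sum of $N=1200$ units.

Let $P$ be the disjoint union of the posets $P_C$. Whenever $s<s'$ are elements
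of different cells of the skeleton, put all elements on lane $s$ below all
elements on lane $s'$. To see that this is a partial order, note that $x<y$
implies that the lane of $x$ is at most the lane of $y$ in the skeleton. So if
$x<y<z$, then either $x$ and $z$ belong to different cells and are related by
definition, or all three belong to one cell by Lemma~\ref{lem:convex}. The same
argument shows that each $P_C$, and hence each unit, is convex in $P$. The
blocks along each of the chains $Z$, $A$, and $B$ are in series, so $P$ has
width at most $(u+2m)w=w$.

\medskip\noindent\emph{Reduction to the skeleton.}
Fix a linear extension $L$ of $P$. Say that two blocks of units \df{overlap} if
neither precedes the other entirely. The $N$ blocks on one lane span disjoint
intervals of $L$. If two blocks overlap, then the first element of one of them
lies in the interval spanned by the other. Hence, for any two lanes, at most
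$2N$ of the $N^2$ pairs of blocks overlap. Choose one unit of each cell
uniformly and independently at random. The probability that two chosen blocks
from different cells overlap is at most $\binom{34}{2}\cdot2/N<1$. Fix a choice
for which this does not happen.

Order the elements of the skeleton by the positions in $L$ of the last elements
of their chosen blocks. This is a linear extension of the skeleton. Relations
between different cells are respected by the definition of $P$, and relations
within a cell are respected because of the final antichain of the unit.
Moreover, if $s$ precedes $s'$ in this order and they lie in different cells,
then the whole chosen block on $s$ precedes the whole chosen block on $s'$.

Let $E$ and $F$ be the sets given by Lemma~\ref{lem:skeleton} for this linear
extension. Every end of an edge of $F$ comes after all tails of $E$ and before
all heads of $E$. So, in the chosen units, $P_F$ lies after the tail blocks and
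before the head blocks of $K_E$. The rainbows in $K_E$ and $P_F$ thus combine
to a rainbow of size at least
\[
\bigl(\gamma u^2+(|E|+|F|)\,um-o(1)\bigr)w^2\ge(\gamma u^2+3um-o(1))w^2 .
\]

As $L$ was arbitrary, this is a lower bound on $q(w)$. Therefore
$\gamma\ge\gamma u^2+\frac32u(1-u)$, that is,
\[
\gamma\ge\frac{3u}{2(1+u)} .
\]
Letting $u\to1$ yields $\gamma\ge3/4$.
\qed\end{proof}

% ============================================================
\section{Conclusions}
% ============================================================

Together with the upper bound of Alam et al.~\cite{ABGKP20},
Theorem~\ref{thm:main} gives
\[
\bigl(\tfrac34-o(1)\bigr)w^2\;\le\;q(w)\;\le\;(w-1)^2+1 .
\]
This does not settle Question~\ref{q:fuw}. We have not improved the upper bound,
and we know neither whether $\gamma>3/4$ nor whether $\gamma<1$.
Theorems~\ref{thm:link} and~\ref{thm:star} lose only lower-order terms, and the
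constant $3/4$ comes from Lemma~\ref{lem:skeleton} alone. A skeleton with $k$
chains in place of $A$ and $B$ that guarantees $|E|+|F|\ge r$ would give
$\gamma\ge r/(2k)$ by the same proof. Can $r/(2k)$ exceed $3/4$?

Our argument is asymptotic and provides no explicit error term. In particular,
it does not decide whether $q(3)$ is $4$ or $5$. It also leaves open whether
two-dimensional posets can have quadratic queue number~\cite{Pup22}, although it
shows that their maximum queue number is at most $(2/3+o(1))\,q(w)$.

\begin{thebibliography}{10}

\bibitem{ABGKP20}
Alam, J.M., Bekos, M.A., Gronemann, M., Kaufmann, M., Pupyrev, S.: Lazy queue
layouts of posets. In: Graph Drawing and Network Visualization (GD 2020),
pp.~55--68. Springer (2020). arXiv:2008.10336

\bibitem{DJMMUW20}
Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.:
Planar graphs have bounded queue-number. J. ACM \textbf{67}(4) (2020)

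\bibitem{DW04}
Dujmovi\'c, V., Wood, D.R.: On linear layouts of graphs. Discrete Math. Theor.
Comput. Sci. \textbf{6}(2), 339--358 (2004)

\bibitem{FUW21}
Felsner, S., Ueckerdt, T., Wille, K.: On the queue-number of partial orders. In:
Graph Drawing and Network Visualization (GD 2021), pp.~231--241. Springer
(2021). arXiv:2108.09994

\bibitem{HLR92}
Heath, L.S., Leighton, F.T., Rosenberg, A.L.: Comparing queues and stacks as
mechanisms for laying out graphs. SIAM J. Discrete Math. \textbf{5}(3),
398--412 (1992)

\bibitem{HP97}
Heath, L.S., Pemmaraju, S.V.: Stack and queue layouts of posets. SIAM J.
Discrete Math. \textbf{10}(4), 599--625 (1997)

\bibitem{HR92}
Heath, L.S., Rosenberg, A.L.: Laying out graphs using queues. SIAM J. Comput.
\textbf{21}(5), 927--958 (1992)

\bibitem{KMU18}
Knauer, K., Micek, P., Ueckerdt, T.: The queue-number of posets of bounded width
or height. In: Graph Drawing and Network Visualization (GD 2018), pp.~200--212.
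Springer (2018). arXiv:1806.04489

\bibitem{Pup22}
Pupyrev, S.: Queue layouts of two-dimensional posets. arXiv:2208.12802 (2022)

\bibitem{Pup26}
Pupyrev, S.: Tripod reordering: a 33-queue layout of planar graphs.
arXiv:2611.14817 (2026)

\bibitem{Wie17}
Wiechert, V.: On the queue-number of graphs with bounded tree-width. Electron.
J. Combin. \textbf{24}(1), P1.65 (2017)

\end{thebibliography}

\end{document}
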